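\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Ffour}{\mathbb F_4}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\mathsf T}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\dup}{d^{\uparrow}}
\newcommand{\ddn}{d^{\downarrow}}

\begin{document}

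\begin{frontmatter}

\title{A Fano framework for arbitrary set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Jin and Yan extended the Fano framework of Dunshee and Ellingham from embedded graphs to binary delta-matroids, and found that their seven properties need not obey it for vf-safe delta-matroids. We extend the framework to every proper set system. Our seven properties are parity conditions on the feasible sets, and they agree with those of Li, Jin and Yan on binary delta-matroids. On vf-safe delta-matroids they are the seven circuit-parity conditions of the associated tight $3$-matroid, which settles the vf-safe case of a problem of Dunshee and Ellingham. Four of the properties are then unchanged, while the other three use a strong form of bipartiteness. We also determine exactly what happens if ordinary bipartiteness is kept: $65$ of the $128$ combinations of properties occur among vf-safe delta-matroids, and six of the twenty-one Fano-line implications remain valid.
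\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Bouchet's delta-matroids \cite{Bouchet1987,Bouchet1989} play for embedded graphs the role that matroids play for abstract graphs. Under this correspondence, partial duals become twists and partial Petrials become loop complementations \cite{CMNR1,CMNR2}. Both operations make sense for any set system \cite{BH2011}, so one may ask how much structure a given theorem on twisted duality really needs.

The Fano framework of Dunshee and Ellingham \cite{DE} is such a theorem. It places seven properties of an embedded graph, including orientability, bipartiteness and bipartiteness of the medial graph, at the points of the Fano plane, in such a way that the properties of any one embedding form a projective subspace. They raised the following problem; see also \cite[Problem~1.1]{LJY}.

\begin{problem}[\cite{DE}]\label{prob:DE}
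Find a Fano framework for binary delta-matroids or, more generally, for vf-safe delta-matroids, including a property that takes the place of bipartiteness of the medial graph.
\end{problem}

For a set system $D$ on $E$, put $D^*:=D*E$ and $D^+:=D+E$, and read successive operations from left to right. Brijder and Hoogeboom \cite{BHbicycle} proved that a binary matroid $M$ is bipartite exactly when $M^+$ is even. Yan and Jin \cite{YJ} called a delta-matroid bipartite if its lower matroid is bipartite, and obtained the same equivalence for even binary delta-matroids. Li, Jin and Yan \cite{LJY} then solved the binary case of Problem~\ref{prob:DE} by expressing seven properties as parity conditions on the circuits of the tight $3$-matroid $Z_3(D,\tau)$. They also gave a vf-safe delta-matroid for which their properties violate a Fano line.

We show that the framework needs neither a representation nor an exchange axiom. For a set system $D=(E,\cF)$ and $X\subseteq E$, let
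\begin{equation}\label{eq:degrees}
\begin{aligned}
\ddn(X)&:=|\{e\in X:X\setminus\{e\}\in\cF\}|,\\
\dup(X)&:=|\{e\in E\setminus X:X\cup\{e\}\in\cF\}|,
\end{aligned}
\end{equation}
and put $d(X):=\ddn(X)+\dup(X)$.

\begin{definition}\label{def:main}
A proper set system $D$ is \emph{strongly bipartite} if $\ddn(X)$ is even for every $X\subseteq E$. It is \emph{medially bipartite} if $d(X)$ is even for every infeasible $X$, and $d(X)+|X|$ has the same parity for all feasible $X$.
\end{definition}

Our seven properties are
\begin{equation}\label{eq:seven}
\begin{array}{c|l}
001 & D\text{ is even},\\
010 & D^{+}\text{ is even},\\
011 & D\text{ is strongly bipartite},\\
100 & D^{*+}\text{ is even},\\
101 & D^{*}\text{ is strongly bipartite},\\
110 & D^{+*}\text{ is strongly bipartite},\\
111 & D\text{ is medially bipartite}.
\end{array}
\end{equation}
The main result, Theorem~\ref{thm:fano}, says that \emph{for every proper set system, the satisfied points of \eqref{eq:seven} together with $000$ form a subspace of $\Ftwo^3$}. A vf-safe delta-matroid is medially bipartite if and only if all circuits of $Z_3(D,\tau)$ are even. Strong bipartiteness is ordinary bipartiteness for binary delta-matroids and for all matroids. Thus Theorem~\ref{thm:fano} contains the main theorem of \cite{LJY} and solves the vf-safe case of Problem~\ref{prob:DE}.

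Ordinary bipartiteness asks for $\ddn(X)$ to be even only when $|X|$ exceeds the least size of a feasible set by one, and this accounts for the counterexample in \cite{LJY}. Our second result, Theorem~\ref{thm:classification}, gives the complete answer for the seven properties exactly as they are defined there. \emph{A set of points is the set of properties of some vf-safe delta-matroid if and only if it contains every nonzero vector spanned by its members of odd weight.} There are $65$ such sets, compared with the $16$ projective subspaces of the Fano plane.

The plan of deducing the framework from three parity functions comes from \cite{DE,LJY}, and the description of vertex flips by linear maps of $\Ftwo^2$ comes from \cite{BH2011}. What we add is a substitute for the circuits of $Z_3(D,\tau)$ and for the binary matrix used to control them. We attach a multilinear form $\Phi_D$ to $D$ and read off \emph{pseudocircuits} from its zeros. A parity condition holds on all pseudocircuits precisely when $\Phi_D$ is an eigenvector of a certain operator, and this can be tested directly on the feasible sets.

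Section~\ref{sec:prelim} collects definitions and the results that we quote. In Section~\ref{sec:parity} we introduce pseudocircuits and prove the parity criteria, and in Section~\ref{sec:fano} we deduce the framework. Section~\ref{sec:vfsafe} interprets it for vf-safe delta-matroids and for matroids. The classification for ordinary bipartiteness occupies Section~\ref{sec:classification}.

\section{Preliminaries}\label{sec:prelim}

Ground sets are finite, and $\symdiff$ denotes symmetric difference. For matroids we follow Oxley \cite{Oxley}. A matroid is identified with the set system of its bases, and it is \emph{bipartite} if it has no circuit of odd size.

\subsection{Set systems and vertex flips}

A \emph{set system} $D=(E,\cF)$ consists of a set $E$ and a family $\cF$ of subsets of $E$, its \emph{feasible sets}. It is \emph{proper} if $\cF\neq\varnothing$, and \emph{even} if the sizes of its feasible sets are congruent modulo $2$. Let $f_D\colon2^E\to\Ftwo$ be the indicator function of $\cF$. The \emph{twist} $D*e$ and the \emph{loop complementation} $D+e$ at $e\in E$ are given by
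\begin{equation}\label{eq:flips}
\begin{aligned}
f_{D*e}(X)&=f_D(X\symdiff\{e\}),\\
f_{D+e}(X)&=
\begin{cases}
f_D(X)+f_D(X\setminus\{e\}),&e\in X,\\
f_D(X),&e\notin X.
\end{cases}
\end{aligned}
\end{equation}
These \emph{vertex flips} are involutions and preserve properness. Flips at different elements commute, and
\begin{equation}\label{eq:braid}
D*e+e*e=D+e*e+e;
\end{equation}
see \cite{BH2011}. We write $D*A$ and $D+A$ for the result of flipping at every element of $A$. By \eqref{eq:flips}, loop complementation does not change the feasible sets of minimum size.

The \emph{direct sum} $D\oplus D'$ of set systems on disjoint ground sets has as feasible sets the unions of a feasible set of $D$ with one of $D'$. Vertex flips act on the two summands separately.

\subsection{Delta-matroids}

A proper set system is a \emph{delta-matroid} if, whenever $X,Y\in\cF$ and $u\in X\symdiff Y$, some $v\in X\symdiff Y$ (possibly $u$) satisfies $X\symdiff\{u,v\}\in\cF$. Its smallest and its largest feasible sets are then the bases of matroids $D_{\min}$ and $D_{\max}$ \cite{Bouchet1987,Bouchet1989}. Following \cite{YJ}, we call $D$ \emph{bipartite} if the \emph{lower matroid} $D_{\min}$ is bipartite. A delta-matroid is \emph{vf-safe} if it remains a delta-matroid under all sequences of vertex flips.

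For a square matrix $H$ indexed by $E$, let $D(H)$ be the set system whose feasible sets index the nonsingular principal submatrices, the empty one included. The twists of $D(H)$ with $H$ symmetric over $\Ftwo$ are the \emph{binary} delta-matroids. Write $\Ffour=\{0,1,\zeta,\zeta^2\}$ and $\overline x=x^2$. We call the twists of $D(H)$ with $H=\overline H^{\tr}$ over $\Ffour$ \emph{Hermitian}. This class contains the binary delta-matroids and is closed under direct sums.

\begin{lemma}[{\cite[Sections~3--5]{BHbicycle}}]\label{lem:quaternary}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Hermitian set systems are delta-matroids, and their class is closed under vertex flips. In particular, they are vf-safe.
\item Every quaternary matroid is Hermitian.
\item Let $M$ be represented over $\Ffour$ by a matrix $R$, and let the \emph{bicycle space} of $R$ be the intersection of $\ker R$ with the row space of $\overline R$. The circuits of $(M^+)_{\max}$ are the minimal nonempty supports of vectors in the bicycle space.
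\end{enumerate}
\end{lemma}

By matroid duality, part (c) says that $(M^{+*})_{\min}$ is represented by any matrix whose rows span the bicycle space.

\subsection{Tight $3$-matroids}

For $e\in E$, let $\omega_e=\{e_1,e_2,e_3\}$ be three copies of $e$, forming its \emph{skew class}. A \emph{transversal} consists of one element from each skew class, and a \emph{subtransversal} is a subset of a transversal. Let $\cT$ be the set of transversals, and put
\[
T_i:=\{e_i:e\in E\},\qquad \tau:=(T_1,T_2,T_3),
\]
\[
T(X):=\{e_1:e\in E\setminus X\}\cup\{e_2:e\in X\}\qquad(X\subseteq E).
\]
For $T\in\cT$, let $T^{e,j}:=(T\setminus\omega_e)\cup\{e_j\}$. For a subtransversal $C$, let
\[
p_i(C):=|C\cap T_i|\pmod2.
\]

A \emph{$3$-matroid} $Z$ on these skew classes \cite{Bouchet1997} is given by a family of \emph{independent} subtransversals subject to two axioms:
\begin{enumerate}[label=\textup{(\arabic*)}]
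\item the independent subsets of each transversal $T$ are the independent sets of a matroid $Z[T]$;
\item if $I$ is independent and misses $\omega_e$, then $I\cup\{e_j\}$ fails to be independent for at most one $j$.
\end{enumerate}
Its \emph{circuits} are the minimal dependent subtransversals. Its \emph{bases} are the maximal independent sets, and by (2) they are transversals. We call $Z$ \emph{tight} if, for each basis $T$ and each $e$, exactly two of $T^{e,1},T^{e,2},T^{e,3}$ are bases.

\begin{lemma}[\cite{BH2014}]\label{lem:Z3}
For every vf-safe delta-matroid $D$ on $E$ there is a unique tight $3$-matroid $Z_3(D,\tau)$ in which $T(X)$ is a basis exactly when $X$ is feasible in $D$. Every tight $3$-matroid on the classes $\omega_e$ arises in this way.
\end{lemma}

The next result is needed only to compare our properties with the earlier ones.

\begin{lemma}[{\cite[Theorem~3.5]{LJY}}]\label{lem:LJY}
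A binary delta-matroid $D$ is bipartite if and only if $p_2(C)+p_3(C)=0$ for all circuits $C$ of $Z_3(D,\tau)$.
\end{lemma}

\section{Pseudocircuit-parity characterizations}\label{sec:parity}

In this section and the next, $D=(E,\cF)$ is an arbitrary proper set system.

\subsection{The multilinear form of a set system}

Let $t_1=(1,0)$, $t_2=(0,1)$ and $t_3=(1,1)$. We identify a transversal $T$ with the point $w\in(\Ftwo^2)^E$ such that $w_e=t_i$ whenever $e_i\in T$. A function $\Ftwo^2\to\Ftwo$ is linear exactly when it vanishes at $0$ and its values at $t_1,t_2,t_3$ sum to zero. Restriction to $\cT$ therefore identifies the multilinear forms on $(\Ftwo^2)^E$ with the functions $g\colon\cT\to\Ftwo$ satisfying
\begin{equation}\label{eq:multilinear}
g(T^{e,1})+g(T^{e,2})+g(T^{e,3})=0
\qquad(T\in\cT,\ e\in E).
\end{equation}
We call these functions \emph{multilinear} as well. Since $t_1,t_2$ form a basis, such a function is determined by its values at the transversals $T(X)$.

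Writing $w_e=(x_e,y_e)$, define
\[
\Phi_D(w):=\sum_{F\in\cF}\ \prod_{e\in E\setminus F}x_e\prod_{e\in F}y_e.
\]
This is the unique multilinear function with $\Phi_D(T(X))=f_D(X)$ for all $X\subseteq E$. The following rigidity property will let us work with its zeros alone.

\begin{lemma}\label{lem:rigid}
Let $g$ and $h$ be multilinear. If $g(T)=0$ for every transversal $T$ with $h(T)=0$, then $g=0$ or $g=h$.
\end{lemma}

\begin{proof}
For a subtransversal $I$, put
\[
\cB_I:=\{T\in\cT:I\subseteq T,\ h(T)=1\}.
\]
We show by downward induction on $|I|$ that $g$ takes at most one value on $\cB_I$. The case $I=\varnothing$ gives the lemma.

The claim is trivial when $I$ is a transversal. Otherwise choose $e$ with $I\cap\omega_e=\varnothing$. The three sets $\cB_{I\cup\{e_i\}}$ partition $\cB_I$, and by induction $g$ takes at most one value on each part. Let $T\in\cB_{I\cup\{e_i\}}$. By \eqref{eq:multilinear} for $h$, the other two indices can be named $j,k$ so that
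\[
h(T^{e,j})=1,\qquad h(T^{e,k})=0.
\]
Then $g(T^{e,k})=0$, and \eqref{eq:multilinear} for $g$ gives $g(T^{e,j})=g(T)$. Hence each value of $g$ on $\cB_I$ is taken on at least two of the three parts. Two different values would require four parts.
\end{proof}

\subsection{Pseudocircuits}

Suppose that $\Phi_D(T)=0$ and $e_i\in T$. By \eqref{eq:multilinear}, the two values $\Phi_D(T^{e,j})$ with $j\neq i$ are equal.

\begin{definition}\label{def:pseudo}
For a transversal $T$ with $\Phi_D(T)=0$, let
\[
C_D(T):=\{e_i\in T:\Phi_D(T^{e,j})=1\text{ for }j\neq i\}.
\]
The nonempty sets of this form are the \emph{pseudocircuits} of $D$, and $\cP(D)$ denotes their family.
\end{definition}

For $\beta=(\beta_1,\beta_2,\beta_3)\in\Ftwo^3$, we say that $P_\beta(D)$ holds if
\begin{equation}\label{eq:Pbeta}
\beta_1p_1(C)+\beta_2p_2(C)+\beta_3p_3(C)=0
\qquad\text{for all }C\in\cP(D).
\end{equation}

\begin{lemma}\label{lem:flip}
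The family $\cP(D*e)$ is obtained from $\cP(D)$ by exchanging $e_1$ and $e_2$, and $\cP(D+e)$ by exchanging $e_2$ and $e_3$. Consequently,
\[
P_{\beta}(D^*)\iff P_{(\beta_2,\beta_1,\beta_3)}(D),
\qquad
P_{\beta}(D^+)\iff P_{(\beta_1,\beta_3,\beta_2)}(D).
\]
\end{lemma}

\begin{proof}
Let $D'$ be $D*e$ or $D+e$, and let $\pi$ be the corresponding transposition. The function $T\mapsto\Phi_D(\pi T)$ satisfies \eqref{eq:multilinear}. By \eqref{eq:flips} and \eqref{eq:multilinear}, its value at $T(X)$ is $f_{D'}(X)$, so it equals $\Phi_{D'}$. Definition~\ref{def:pseudo} treats the three elements of a skew class alike, and hence $C_{D'}(T)=\pi C_D(\pi T)$ at every zero $T$ of $\Phi_{D'}$. Flipping at all elements gives the two equivalences.
\end{proof}

\subsection{The parity criterion}

We now translate all the conditions $P_\beta$ at once into statements about feasible sets.

\begin{theorem}[Parity criterion]\label{thm:criterion}
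Let $\beta\in\Ftwo^3$ and put $\sigma=\beta_1+\beta_2+\beta_3$. Then $P_\beta(D)$ holds if and only if there is $\lambda\in\Ftwo$ such that, in $\Ftwo$,
\begin{equation}\label{eq:eigen}
\beta_1\dup(X)+\beta_2\ddn(X)+\sigma|X|f_D(X)=\lambda f_D(X)
\qquad\text{for all }X\subseteq E.
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta$ be the linear map of $\Ftwo^2$ given by
\[
\theta t_1=(0,\beta_1),\qquad \theta t_2=(\beta_2,\sigma).
\]
Then $\theta t_3=(\beta_2,\beta_2+\beta_3)$. Thus, for $i=1,2,3$,
\begin{equation}\label{eq:theta}
\theta t_i\notin\{0,t_i\}\quad\Longleftrightarrow\quad\beta_i=1.
\end{equation}
Let $w^{e\to v}$ denote the point obtained from $w$ by replacing $w_e$ with $v$, and define
\begin{equation}\label{eq:g}
g(w):=\sum_{e\in E}\Phi_D\bigl(w^{e\to\theta w_e}\bigr).
\end{equation}
Every summand is multilinear in $w$, and so is $g$. We evaluate $g$ on two kinds of transversals.

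First let $w$ be a transversal $T$ with $\Phi_D(T)=0$, and let $e_i\in T$. The linear function $v\mapsto\Phi_D(w^{e\to v})$ vanishes at $0$ and $t_i$. At the other two vectors it equals $1$ if $e_i\in C_D(T)$, and $0$ otherwise. By \eqref{eq:theta}, the summand of \eqref{eq:g} indexed by $e$ is $\beta_i$ in the first case and $0$ in the second. Therefore
\[
g(T)=\sum_{i=1}^3\beta_i\,p_i\bigl(C_D(T)\bigr).
\]
So $P_\beta(D)$ says that $g$ vanishes at every transversal at which $\Phi_D$ vanishes. By Lemma~\ref{lem:rigid}, this happens if and only if $g=\lambda\Phi_D$ for some $\lambda\in\Ftwo$.

Next let $w$ be $T(X)$. An element $e\notin X$ contributes $\beta_1f_D(X\cup\{e\})$ to \eqref{eq:g}, and an element $e\in X$ contributes $\beta_2f_D(X\setminus\{e\})+\sigma f_D(X)$. Hence $g(T(X))$ is the left-hand side of \eqref{eq:eigen}. Multilinear functions that agree at all $T(X)$ are equal, so $g=\lambda\Phi_D$ is equivalent to \eqref{eq:eigen}.
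\end{proof}

Three choices of $\beta$ give the three basic properties.

\begin{corollary}\label{cor:three}
For every proper set system $D$,
\begin{align*}
D\text{ is even}&\quad\Longleftrightarrow\quad P_{001}(D),\\
D\text{ is strongly bipartite}&\quad\Longleftrightarrow\quad P_{011}(D),\\
D\text{ is medially bipartite}&\quad\Longleftrightarrow\quad P_{111}(D).
\end{align*}
\end{corollary}

\begin{proof}
For $\beta=001$, equation \eqref{eq:eigen} says that every feasible set has size congruent to $\lambda$. For $\beta=011$ it reads $\ddn(X)=\lambda f_D(X)$. A feasible set $X$ of minimum size has $\ddn(X)=0$, which forces $\lambda=0$, and the equation becomes strong bipartiteness. For $\beta=111$ it reads $d(X)=0$ when $X$ is infeasible and $d(X)+|X|=\lambda$ when $X$ is feasible.
\end{proof}

\section{The Fano framework}\label{sec:fano}

Table~\ref{tab:dictionary} pairs each property in \eqref{eq:seven} with a parity condition.

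\begin{table}[ht]
\centering
\caption{Properties of a proper set system $D$ and the equivalent conditions, imposed on all pseudocircuits of $D$.}\label{tab:dictionary}
\begin{tabular}{@{}cll@{}}
\toprule
$\beta$ & Set-system property & Condition $P_\beta(D)$\\
\midrule
$001$ & $D$ is even & $p_3=0$\\
$010$ & $D^{+}$ is even & $p_2=0$\\
$011$ & $D$ is strongly bipartite & $p_2+p_3=0$\\
$100$ & $D^{*+}$ is even & $p_1=0$\\
$101$ & $D^{*}$ is strongly bipartite & $p_1+p_3=0$\\
$110$ & $D^{+*}$ is strongly bipartite & $p_1+p_2=0$\\
$111$ & $D$ is medially bipartite & $p_1+p_2+p_3=0$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Fano framework for set systems]\label{thm:fano}
Let $D$ be a proper set system, and let $V(D)$ consist of $000$ and the labels of the properties in \eqref{eq:seven} that $D$ satisfies. Then
\[
V(D)=\{\beta\in\Ftwo^3:P_\beta(D)\text{ holds}\},
\]
and $V(D)$ is a subspace of $\Ftwo^3$.
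\end{theorem}

\begin{proof}
Corollary~\ref{cor:three} deals with $001$, $011$ and $111$. Combining it with Lemma~\ref{lem:flip}, we obtain
\begin{align*}
D^+\text{ is even}&\iff P_{001}(D^+)\iff P_{010}(D),\\
D^{*+}\text{ is even}&\iff P_{010}(D^*)\iff P_{100}(D),\\
D^*\text{ is strongly bipartite}&\iff P_{011}(D^*)\iff P_{101}(D),\\
D^{+*}\text{ is strongly bipartite}&\iff P_{101}(D^+)\iff P_{110}(D).
\end{align*}
Here the second line uses the first for $D^*$, and the fourth uses the third for $D^+$. Thus $V(D)$ is the solution set of \eqref{eq:Pbeta}, which is a homogeneous linear system in $\beta$.
\end{proof}

\begin{corollary}\label{cor:lines}
For proper set systems, two properties on a line of the Fano plane imply the third, and three noncollinear properties imply all seven. The number of satisfied properties is $0$, $1$, $3$ or $7$.
\end{corollary}

\begin{proof}
The third point on a line is the sum of the other two, and three noncollinear points form a basis of $\Ftwo^3$. The number of satisfied properties is $2^{\dim V(D)}-1$.
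\end{proof}

\begin{remark}\label{rem:BH}
In particular, an even proper set system $D$ is strongly bipartite if and only if $D^+$ is even. Brijder and Hoogeboom \cite[Remark~6.9]{BHbicycle} suggested evenness of $D^+$ as a way of extending bipartiteness beyond binary matroids. On even set systems, our notion agrees with their suggestion.
\end{remark}

\section{The vf-safe specialization}\label{sec:vfsafe}

We next relate pseudocircuits and the properties of Definition~\ref{def:main} to the familiar notions.

\subsection{Circuits of $Z_3(D,\tau)$}

\begin{proposition}\label{prop:circuits}
If $D$ is a vf-safe delta-matroid, then its pseudocircuits are the circuits of $Z=Z_3(D,\tau)$.
\end{proposition}

\begin{proof}
By tightness, the indicator function of the bases of $Z$ satisfies \eqref{eq:multilinear}. It takes the value $f_D(X)$ at $T(X)$, so it is $\Phi_D$.

Let $T$ be a transversal that is not a basis, and let $u\in T$. Then $u\in C_D(T)$ if and only if $T\setminus\{u\}$ lies in a basis, that is, is independent. Since $T$ is dependent, this means that $Z[T]$ has nullity one and $u$ lies in its unique circuit. Hence $C_D(T)$ is empty or a circuit of $Z$.

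Conversely, let $C$ be a circuit and choose $e_i\in C$. Extend $C\setminus\{e_i\}$ to a basis $B$, and put $T=B^{e,i}$. Then $C\subseteq T$ and $T\setminus\{e_i\}$ is independent. So $Z[T]$ has nullity one, and $C_D(T)=C$.
\end{proof}

As in \cite{LJY}, call $D$ \emph{$Z_3$-bipartite} if $Z_3(D,\tau)$ has no circuit of odd size. The solution of Problem~\ref{prob:DE} can now be stated in terms of $Z_3(D,\tau)$.

\begin{theorem}\label{thm:vfsafe}
Let $D$ be a vf-safe delta-matroid. Each property in Table~\ref{tab:dictionary} holds if and only if the corresponding equation holds on all circuits of $Z_3(D,\tau)$. In particular, $D$ is medially bipartite if and only if it is $Z_3$-bipartite.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:fano} with Proposition~\ref{prop:circuits}, and note that $|C|\equiv p_1(C)+p_2(C)+p_3(C)\pmod 2$.
\end{proof}

For a connected ribbon graph with at least one edge, $Z_3$-bipartiteness of its delta-matroid means that its medial graph is bipartite \cite[Section~5]{LJY}. This is the reason for our name for the seventh property.

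\begin{remark}
A transversal of a tight $3$-matroid is \emph{orienting} if its deletion leaves a tight $2$-matroid. For $T_3$ in $Z_3(D,\tau)$, this is equivalent to evenness of $D$; see \cite[Section~2.4]{LJY}. Any transversal can be labelled $T_3$. So Lemma~\ref{lem:Z3} and Theorem~\ref{thm:vfsafe} show that, in every tight $3$-matroid, a transversal is orienting if and only if it meets each circuit in an even number of elements. Brijder \cite{Brijder2018} proved this in the binary case, and characterized orienting transversals in general by the absence of intersections of size one.
\end{remark}

\subsection{Strong and ordinary bipartiteness}

\begin{proposition}\label{prop:compare}
Every strongly bipartite delta-matroid is bipartite. The converse holds for matroids and for binary delta-matroids.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $D_{\min}$ and let $|X|=r+1$. If $X$ does not span $D_{\min}$, then $\ddn(X)=0$. If it does, then it contains a unique circuit $C$ of $D_{\min}$, and $\ddn(X)=|C|$. Every circuit occurs in this way, since it is a fundamental circuit for some basis. Thus $D$ is bipartite if and only if $\ddn(X)$ is even for all $X$ of size $r+1$. This proves the first assertion.

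For a matroid, $\ddn$ vanishes on sets of every other size, so the converse holds. For a binary delta-matroid, both properties are equivalent to the vanishing of $p_2+p_3$ on the circuits of $Z_3(D,\tau)$, by Lemma~\ref{lem:LJY} and Theorem~\ref{thm:vfsafe}.
\end{proof}

Binary delta-matroids are closed under vertex flips; see \cite{BHbicycle}. For them, \eqref{eq:seven} is therefore the list of \cite{LJY}, and Theorem~\ref{thm:fano} reduces to \cite[Theorem~4.2]{LJY}. We can also remove the binary hypothesis from the theorem of Brijder and Hoogeboom mentioned in the introduction.

\begin{corollary}
An arbitrary matroid $M$ is bipartite if and only if the set system $M^+$ is even.
\end{corollary}

\begin{proof}
A matroid is even, so Remark~\ref{rem:BH} and Proposition~\ref{prop:compare} apply.
\end{proof}

Divide the Fano plane into the points of odd weight and the line of points of even weight:
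\[
O:=\{001,010,100,111\},\qquad L:=\{011,101,110\}.
\]
On vf-safe delta-matroids, our properties at the points of $O$ are those of \cite{LJY}.

\begin{remark}
The change at the points of $L$ is forced as soon as $D$ satisfies some $\alpha\in O$. Indeed, let $\gamma\in L$. In any Fano framework that keeps the four properties on $O$, the point $\gamma$ must hold for $D$ exactly when $\alpha+\gamma\in O$ does. By Theorem~\ref{thm:fano}, this is the condition $\gamma\in V(D)$.
\end{remark}

\section{The vf-safe classification for ordinary bipartiteness}\label{sec:classification}

For a vf-safe delta-matroid $D$, let $S(D)$ be the set of points satisfied in the sense of \cite{LJY}. That is, in \eqref{eq:seven} we read ``bipartite'' for ``strongly bipartite'' and ``$Z_3$-bipartite'' for ``medially bipartite''. By Theorem~\ref{thm:vfsafe} and Proposition~\ref{prop:compare},
\begin{equation}\label{eq:SV}
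S(D)\cap O=V(D)\cap O,
\qquad
V(D)\setminus\{000\}\subseteq S(D).
\end{equation}
Call a set $S\subseteq O\cup L$ \emph{admissible} if it contains every nonzero vector in the span of $S\cap O$.

\begin{theorem}[Classification]\label{thm:classification}
A set $S\subseteq O\cup L$ equals $S(D)$ for some vf-safe delta-matroid $D$ if and only if it is admissible. There are $65$ admissible sets, and each is realized by a Hermitian delta-matroid.
\end{theorem}

We shall build the required delta-matroids from four twists of quaternary matroids, using two operations.

\subsection{Global flips and direct sums}

\begin{lemma}\label{lem:operations}
The family of sets $S(D)$ with $D$ Hermitian is closed under intersections and under permutations of the three coordinates.
\end{lemma}

\begin{proof}
We claim that $S(D^*)$ arises from $S(D)$ by exchanging the first two coordinates, and $S(D^+)$ by exchanging the last two. On $O$ this follows from \eqref{eq:SV}, Theorem~\ref{thm:fano} and Lemma~\ref{lem:flip}. The points $011,101,110$ are decided by the lower matroids of $D,D^*,D^{+*}$. Passing to $D^*$ replaces this triple by $D^*,D,D^{+*+}$, by \eqref{eq:braid}. Passing to $D^+$ replaces it by $D^+,D^{+*},D^*$. Loop complementation preserves the lower matroid, so the claim follows. The two transpositions generate all permutations.

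Next we show that $S(D\oplus D')=S(D)\cap S(D')$. On $L$ this holds because flips and lower matroids respect direct sums. For transversals $T,T'$ belonging to the two ground sets,
\[
\Phi_{D\oplus D'}(T\cup T')=\Phi_D(T)\,\Phi_{D'}(T').
\]
Thus $C_{D\oplus D'}(T\cup T')$ is $C_D(T)$ if only the first factor vanishes, $C_{D'}(T')$ if only the second does, and empty if both do. Neither form is identically zero, so $\cP(D\oplus D')=\cP(D)\cup\cP(D')$. This gives the equality on $O$.

Finally, flips and direct sums preserve the Hermitian class.
\end{proof}

\subsection{Twists of quaternary matroids}

\begin{lemma}\label{lem:twist}
Let $M$ be a matroid on $E$ represented over $\Ffour$ by $R$. Let $A\subseteq E$, $A'=E\setminus A$ and $S=S(M*A)$. Then $001\in S$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $010\in S$ if and only if all circuits of $M$ meet $A'$ evenly and all cocircuits meet $A$ evenly. The criterion for $100$ is obtained by exchanging $A$ and $A'$.
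\item $111\in S$ if and only if all circuits and cocircuits of $M$ have even size.
\item $011\in S$ if and only if $M/A$ and $(M|A)^*$ are bipartite. The criterion for $101$ is obtained by replacing $A$ with $A'$.
\item $110\in S$ if and only if a matrix whose rows span the bicycle space of $R$ represents a bipartite matroid.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=M*A$. This delta-matroid is even and $D^*=M*A'$, so the criteria for $100$ and $101$ follow from those for $010$ and $011$. Let $r$ be the rank of $M$. For $X\subseteq E$, put $Y=X\symdiff A$ and
\[
N(X):=\{e\in E:Y\symdiff\{e\}\text{ is a basis of }M\}.
\]
In $D$ we have $d(X)=|N(X)|$ and $\ddn(X)=|N(X)\cap X|$.

If $Y$ is spanning and has size $r+1$, then $N(X)$ is the unique circuit contained in $Y$, and $N(X)\cap X=N(X)\cap A'$. If $Y$ is independent and has size $r-1$, then $N(X)$ is the unique cocircuit disjoint from $Y$, and $N(X)\cap X=N(X)\cap A$. In all other cases, and in particular when $X$ is feasible, $N(X)$ is empty. Every circuit and every cocircuit occurs as some $N(X)$.

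It follows that the condition in (a) is strong bipartiteness of $D$, which is equivalent to $010\in S$ by Remark~\ref{rem:BH}. Since $D$ is even, the condition in (b) is medial bipartiteness of $D$. This proves (a) and (b).

For a basis $B$ of $M$, the size of $B\symdiff A$ is least exactly when $B\cap A$ is a basis of $M|A$. This gives the known formula $D_{\min}=(M/A)\oplus(M|A)^*$ of \cite{CMNR2}, and hence (c).

By \eqref{eq:braid}, $D^{+*}=M^{+*}+A$. Therefore $(D^{+*})_{\min}=(M^{+*})_{\min}$, and (d) follows from Lemma~\ref{lem:quaternary}(c).
\end{proof}

The criteria simplify when every column is repeated. For a matroid $K$ represented over $\Ffour$ by $Q$, let $K^{(2)}$ be the matroid of $[\,Q\mid Q\,]$. For $J\subseteq E(K)$, let $J^{(2)}$ consist of both copies of each element of $J$, and put
\[
D(K,J):=K^{(2)}*J^{(2)}.
\]

\begin{lemma}\label{lem:double}
Let $J'=E(K)\setminus J$ and $S=S(D(K,J))$. Then $001\in S$, and
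\begin{align*}
010\in S&\iff\text{all circuits of $K$ meet $J'$ evenly},\\
100\in S&\iff\text{all circuits of $K$ meet $J$ evenly},\\
011\in S&\iff K/J\text{ is bipartite},\\
101\in S&\iff K/J'\text{ is bipartite},\\
110\in S&\iff111\in S\iff K\text{ is bipartite}.
\end{align*}
\end{lemma}

\begin{proof}
The circuits of $K^{(2)}$ are the pairs of copies of a nonloop, together with the sets obtained from a circuit of $K$ by choosing one copy of each element. In particular, $K^{(2)}$ is bipartite if and only if $K$ is. A cocircuit of $K^{(2)}$ contains both copies of an element or neither. The same observations apply to
\[
K^{(2)}/J^{(2)}=(K/J)^{(2)},
\qquad
K^{(2)}|J^{(2)}=(K|J)^{(2)},
\]
and to the corresponding minors for $J'$. Parts (a)--(c) of Lemma~\ref{lem:twist} now give every criterion except the one for $110$.

For $R=[\,Q\mid Q\,]$ we have $R\overline R^{\tr}=Q\overline Q^{\tr}+Q\overline Q^{\tr}=0$. Thus the bicycle space is the whole row space of $\overline R$. Since $\overline R$ also represents $K^{(2)}$, Lemma~\ref{lem:twist}(d) completes the proof.
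\end{proof}

\subsection{Four examples}

Take $U_{2,4}$ on $\{a,b,c,z\}$. To \emph{subdivide} an element $x$ is to replace it by a series pair $x',x''$. A circuit through $x$ then contains both new elements, and contracting either of them undoes the subdivision. Series and parallel extensions preserve representability over $\Ffour$, so all the examples below are Hermitian.

\begin{example}\label{ex:1}
Let $K_1$ be obtained from $U_{2,4}$ by subdividing $z$, and let
\[
J=\{a,b,c\},\qquad J'=\{z',z''\}.
\]
All circuits meet $J'$ evenly, while $J$ is a circuit of odd size. Both $K_1/J\cong U_{1,2}$ and $K_1/J'\cong U_{1,3}$ are bipartite. By Lemma~\ref{lem:double},
\[
S(D(K_1,J))=\{001,010,011,101\}.
\]
\end{example}

\begin{example}\label{ex:2}
Let $K_2$ be obtained from $U_{2,4}$ by subdividing every element, and let
\[
J=\{a',b',c',z',z''\},\qquad J'=\{a'',b'',c''\}.
\]
Then $K_2$ is bipartite, and its circuit $\{a',a'',b',b'',c',c''\}$ meets both $J$ and $J'$ in three elements. The matroid $K_2/J\cong U_{1,3}$ is bipartite, but $K_2/J'\cong K_1$ is not. Hence
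\[
S(D(K_2,J))=\{001,111,011,110\}.
\]
\end{example}

\begin{example}\label{ex:3}
Add to $U_{2,4}$ an element $y$ parallel to $z$, and subdivide all five elements to obtain $K_3$. Let
\[
J=\{a',b',c',z',z''\},\qquad J'=\{a'',b'',c'',y',y''\}.
\]
Again $K_3$ is bipartite, and the same six-element circuit meets both parts oddly. This time $K_3/J$ and $K_3/J'$ are both isomorphic to $U_{1,3}\oplus U_{1,2}$, the second summand being on $\{y',y''\}$ and $\{z',z''\}$, respectively. Hence
\[
S(D(K_3,J))=\{001,111\}\cup L.
\]
\end{example}

\begin{example}\label{ex:4}
Let $M$ be represented over $\Ffour$ by
\[
R=\left(\begin{array}{cccccc|cccc}
0&0&1&1&\zeta&\zeta&1&0&1&0\\
1&1&1&1&1&1&0&0&0&0\\
0&0&0&0&0&0&1&1&0&0\\
0&0&0&0&0&0&0&0&1&1
\end{array}\right).
\]
Let $A$ index the first six columns and $A'$ the last four. We apply Lemma~\ref{lem:twist} to $M*A$.

The last two rows show that every circuit meets $A'$ evenly. Every cocircuit meets $A$ evenly, because $A$ consists of three parallel pairs. So $010$ holds, and $011$ follows from \eqref{eq:SV} and Theorem~\ref{thm:fano}. Columns $1,3,5$ form an odd circuit inside $A$, so $100$ and $111$ fail.

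The columns in $A'$ form a circuit and span the vectors with second coordinate zero. Thus $M/A'\cong U_{1,6}$ and $(M|A')^*\cong U_{1,4}$, and $101$ holds. Finally,
\[
R\overline R^{\tr}=
\begin{pmatrix}
0&0&1&1\\0&0&0&0\\1&0&0&0\\1&0&0&0
\end{pmatrix}
\]
has kernel spanned by $(0,1,0,0)^{\tr}$ and $(0,0,1,1)^{\tr}$. The bicycle space is the image of this kernel under $\overline R^{\tr}$, so it is spanned by the incidence vectors of $A$ and $A'$. These two rows represent $U_{1,6}\oplus U_{1,4}$, and $110$ holds. Therefore
\[
S(M*A)=\{001,010\}\cup L.
\]
\end{example}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Since $V(D)$ is a subspace, \eqref{eq:SV} shows that $S(D)$ is admissible for every vf-safe $D$.

Any three points of $O$ span $\Ftwo^3$, and the sum of two distinct points of $O$ lies in $L$. So an admissible set other than the whole plane has at most two points in $O$. If it has at most one, its intersection with $L$ is arbitrary. If it has two, the only requirement is that it contain their sum. The number of admissible sets is therefore
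\[
1+(1+4)\cdot2^3+\binom42\cdot2^2=65.
\]

It remains to realize these sets by Hermitian delta-matroids. By Lemma~\ref{lem:twist} with $A=\varnothing$, the matroid $U_{1,2}$ satisfies $001$, $010$ and $100$, so it realizes the whole plane. Call a set \emph{basic} if it has the form
\[
\bigl(\{\alpha,\alpha'\}\cup L\bigr)\setminus\{\gamma\},
\]
where $\alpha,\alpha'\in O$ are distinct and $\gamma$ is a point off the line $\{\alpha,\alpha',\alpha+\alpha'\}$. When $\gamma\in O$, this is just $\{\alpha,\alpha'\}\cup L$.

Up to a permutation of coordinates, $\{\alpha,\alpha'\}$ is $\{001,010\}$ or $\{001,111\}$. In each case there is a transposition of coordinates that preserves this pair and exchanges the two points of $L\setminus\{\alpha+\alpha'\}$. Hence every basic set is a coordinate permutation of one of the sets in Examples~\ref{ex:1}--\ref{ex:4}. By Lemma~\ref{lem:operations}, all basic sets are realized.

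Let $S$ be admissible and not the whole plane, and let $\gamma$ be a point outside $S$. We find a basic set that contains $S$ and omits $\gamma$. If $S\cap O$ consists of two points $\alpha,\alpha'$, then their line lies in $S$, so $\gamma$ is off it. Otherwise, choose
\[
\alpha\in O\setminus\{\gamma\}\ \text{ with }\ S\cap O\subseteq\{\alpha\},
\qquad
\alpha'\in O\setminus\{\alpha,\gamma,\alpha+\gamma\}.
\]
In both cases $(\{\alpha,\alpha'\}\cup L)\setminus\{\gamma\}$ is the desired basic set. Thus $S$ is an intersection of basic sets, and Lemma~\ref{lem:operations} shows that it is realized.
\end{proof}

\begin{corollary}\label{cor:six}
With ordinary bipartiteness, the implication from two distinct points to the third point on their line is valid for all vf-safe delta-matroids if and only if both points lie in $O$. Thus six of the twenty-one implications are valid, and every line carries an implication that fails.
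\end{corollary}

\begin{proof}
An admissible set containing two points of $O$ contains their sum. Any other pair of points is itself admissible, so some vf-safe delta-matroid satisfies those two properties and no others. Every line meets $L$, and therefore contains such a pair.
\end{proof}

\begin{remark}
The failure of the implication from $\{101,110\}$ is the example of \cite[Section~6]{LJY}. The admissible set $\{001,011\}$ shows that an even bipartite vf-safe delta-matroid $D$ need not have $D^+$ even. So the theorem of Yan and Jin \cite{YJ} does not extend to vf-safe delta-matroids with ordinary bipartiteness, although with strong bipartiteness it holds for all proper set systems.
\end{remark}

\end{document}
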